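\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{su}(3))}

\title[A short proof of a branching rule]
{A short proof of the branching rule for $\Uq$ and its coideal
subalgebra of type AIII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aldenhoven, Koelink and Rom\'an determined how an irreducible
finite-dimensional representation of $\Uq$ decomposes under a right coideal
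subalgebra $\cB$ quantising $\mathfrak{u}(2)$. We give a short proof of their
theorem by linear algebra. Complete reducibility, multiplicity one and the
list of constituents are obtained together from two relations satisfied by the
highest weight vector.

The proof excludes only finitely many values of the parameter for each
representation, and we show that complete reducibility fails at each of these
values.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantum symmetric pairs were constructed for all semisimple Lie algebras by
Letzter \cite{Let99}, and for Kac--Moody algebras by Kolb \cite{Kol14}. The
pair corresponding to $(\mathrm{SU}(3),\mathrm{U}(2))$ consists of $\Uq$ and a
right coideal subalgebra $\cB$ with parameters $c_1,c_2\in\C^\times$.
Aldenhoven, Koelink and Rom\'an \cite[Theorem 4.1]{AKR} found the branching
rule for this pair, under a condition on $c_2/c_1$ that depends on the highest
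weight. Their proof computes the action of $\Uq$ in an orthogonal basis of
Mudrov, solves a recurrence for the kernel of a generator of $\cB$, and
diagonalises a tridiagonal operator on this kernel by means of dual
$q$-Krawtchouk polynomials.

The rule has since been placed in more general theories. Watanabe \cite{Wat20}
obtains it from crystal bases when $q$ and the parameter are independent
indeterminates. Hoshino and Watanabe \cite{HW26} treat all pairs of type AIII.
In the present notation, they show that all finite-dimensional integrable
$\cB$-modules are completely reducible if and only if
$c_2/c_1\notin -q^{2\Z+1}$, and that the branching rule is then the classical
one. They use a triangular decomposition, a deformation of the parameters and
Schur duality with Hecke algebras of type B.

Closest to our approach is the branching law of Kostant \cite{Kos04}, which
describes an irreducible representation as a cyclic module over the fixed
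subalgebra, generated by the highest weight vector. The quantum version of this
description is due to Watanabe, see \cite{Wat24}, and the resulting branching
law to Kolb and Meereboer \cite[Proposition A]{KM26}. That law computes spaces
of intertwiners. To turn it into a decomposition one needs complete
reducibility, which in \cite{KM26} comes, for suitable parameters, from the
invariance of $\cB$ under an anti-automorphism. For general complex parameters
complete reducibility can fail, and establishing it is the main difficulty in
the theorem of \cite{AKR}.

From Kostant's method we borrow only the elementary half: the highest weight
vector generates the representation under $\cB$, and it is killed by a power of
each of two generators. Our observation is that these two relations already
force complete reducibility. They say that two products of commuting
intertwiners vanish. Up to non-zero scalars, all the factors are values of a
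single cubic polynomial whose leading and constant coefficients are known. The
formula for the product of the roots of a cubic then shows that, on a joint
generalised eigenspace, each product has just one non-invertible factor. This
factor must be zero, and the decomposition follows. The only results that we
quote are textbook facts on highest weight representations. No basis of the
representation, inner product or special function is needed. We do not rederive
the expansion of the highest weight vectors in dual $q$-Krawtchouk polynomials,
which is a separate result of \cite{AKR}; a product formula for these vectors
is given instead.

Section \ref{sec:uq} fixes the notation and lists the facts that we quote. In
Section \ref{sec:coideal} we construct the intertwiners and use them to label
the irreducible representations of $\cB$. Section \ref{sec:branching} contains
the branching rule, its proof, and a proof that our condition on the parameters
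is necessary. For completeness, the Serre relations of $\cB$ are checked in
Appendix \ref{app:serre}.

\section{The quantised universal enveloping algebra $\Uq$}\label{sec:uq}

Throughout, $0<q<1$, $[2]=q+q^{-1}$ and $\N=\{0,1,2,\dots\}$. Put
$a_{1,1}=a_{2,2}=2$, $a_{1,2}=a_{2,1}=-1$ and
\[
S(X,Y)=X^2Y-[2]XYX+YX^2 .
\]
The complex algebra $\Uq$ has generators $E_1,E_2,F_1,F_2$ and commuting
invertible generators $K_1,K_2$, with relations
\begin{equation}\label{eq:relU}
\begin{gathered}
K_iE_j=q^{a_{i,j}}E_jK_i,\qquad K_iF_j=q^{-a_{i,j}}F_jK_i,\qquad
[E_i,F_j]=\delta_{i,j}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
S(E_i,E_j)=S(F_i,F_j)=0\quad (i\neq j).
\end{gathered}
\end{equation}

For $\la=\la_1\varpi_1+\la_2\varpi_2$ with $\la_1,\la_2\in\N$, where
$\varpi_1,\varpi_2$ are the fundamental weights, we write $(\pi_\la,V_\la)$ for
the irreducible representation of highest weight $\la$. We need the following
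standard facts, see \cite[Ch.~7]{KS97}. There is a non-zero vector
$v_\la\in V_\la$ with
\begin{equation}\label{eq:hw}
E_iv_\la=0,\qquad K_iv_\la=q^{\la_i}v_\la,\qquad F_i^{\la_i+1}v_\la=0
\qquad(i=1,2),
\end{equation}
the vectors $F_{i_1}\cdots F_{i_m}v_\la$, $m\in\N$, span $V_\la$, and
\begin{equation}\label{eq:dim}
\dim V_\la=\tfrac12(\la_1+1)(\la_2+1)(\la_1+\la_2+2).
\end{equation}

\section{The coideal subalgebra}\label{sec:coideal}

Fix $c_1,c_2\in\C^\times$. As in \cite{AKR,Kol14}, $\cB$ denotes the subalgebra
of $\Uq$ generated by
\[
K^{\pm1}=(K_1K_2^{-1})^{\pm1},\qquad B_1=F_1-c_1E_2K_1^{-1},\qquad
B_2=F_2-c_2E_1K_2^{-1}.
\]
By \eqref{eq:relU} we have $KB_1=q^{-3}B_1K$ and $KB_2=q^3B_2K$. The generators
also satisfy the Serre relations
\begin{equation}\label{eq:serre}
\begin{split}
S(B_1,B_2)&=[2]\,(qc_2K+q^{-2}c_1K^{-1})\,B_1,\\
S(B_2,B_1)&=[2]\,(qc_1K^{-1}+q^{-2}c_2K)\,B_2,
\end{split}
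\end{equation}
see \cite[Theorem 7.4]{Kol14} or Appendix \ref{app:serre}.

\subsection{A commuting family of intertwiners}

Fix $\mu\in\C^\times$. We call a $\cB$-module $M$ \emph{$\mu$-graded} if
\[
M=\bigoplus_{j\in\Z}M[j],\qquad M[j]=\{v\in M: Kv=\mu q^{-3j}v\}.
\]
Then $B_1$ raises the degree $j$ by one and $B_2$ lowers it by one. We call a
sequence $(Z_r)_{r\in\Z}$ of scalars, or of operators on a vector space,
\emph{admissible} if
\begin{equation}\label{eq:adm}
Z_r=\alpha q^{3r}+Pq^{r}+Qq^{-r}+\beta q^{-3r},\qquad
\alpha=\frac{qc_1\mu^{-1}}{(q-q^{-1})^2},\quad
\beta=\frac{q^{-2}c_2\mu}{(q-q^{-1})^2},
\end{equation}
for some scalars, respectively operators, $P$ and $Q$. Since
$q^3+q^{-3}-[2]=[2](q-q^{-1})^2$, an admissible sequence satisfies
\begin{equation}\label{eq:rec}
Z_{r-1}-[2]Z_r+Z_{r+1}=\gamma_r,\qquad
\gamma_r=[2]\,(c_1\mu^{-1}q^{3r+1}+c_2\mu q^{-3r-2}).
\end{equation}

\begin{lem}\label{lem:adm}
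Let $r,s,t$ be distinct integers.
\begin{enumerate}[(i)]
\item There is exactly one admissible sequence with prescribed terms $Z_r$ and
$Z_s$. Its coefficients $P,Q$ are uniquely determined, and they are linear
combinations of $1,Z_r,Z_s$.
\item Let $(z_k)_{k\in\Z}$ be an admissible sequence of scalars with
$z_r=z_s=0$. Then $z_t=0$ if and only if
$c_2/c_1=-\mu^{-2}q^{2(r+s+t)+3}$.
\end{enumerate}
\end{lem}

\begin{proof}
Prescribing $Z_r$ and $Z_s$ gives two linear equations for $P$ and $Q$, with
determinant $q^{r-s}-q^{s-r}\neq0$. This proves (i). In (ii), $q^{3k}z_k$ is
the value at $y=q^{2k}$ of the cubic $\alpha y^3+Py^2+Qy+\beta$. Two of its
roots are $q^{2r}$ and $q^{2s}$, so $q^{2t}$ is the third if and only if
$q^{2(r+s+t)}=-\beta/\alpha=-q^{-3}\mu^2c_2/c_1$.
\end{proof}

\begin{prop}\label{prop:Z}
On a $\mu$-graded $\cB$-module $M$ there is an admissible sequence of operators
$Z_r$, commuting with $\cB$ and with each other, such that for all $j\in\Z$
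\begin{equation}\label{eq:Z}
B_2B_1=Z_j\quad\text{and}\quad B_1B_2=Z_{j-1}\qquad\text{on }M[j].
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:adm}(i), \eqref{eq:Z} defines an admissible sequence of
operators on each $M[j]$, and hence on $M$. These operators preserve degrees,
so they commute with $K$. In terms of them, the relations \eqref{eq:serre} read
\begin{align*}
B_1Z_{j-1}-[2]B_1Z_j+Z_{j+1}B_1&=\gamma_jB_1\qquad\text{on }M[j],\\
B_2Z_{j+1}-[2]B_2Z_j+Z_{j-1}B_2&=\gamma_jB_2\qquad\text{on }M[j+1].
\end{align*}
Comparison with \eqref{eq:rec} gives $Z_{j+1}B_1=B_1Z_{j+1}$ on $M[j]$ and
$Z_{j-1}B_2=B_2Z_{j-1}$ on $M[j+1]$. Moreover,
\[
Z_jB_1=B_1B_2B_1=B_1Z_j\ \text{ on }M[j],\qquad
Z_jB_2=B_2B_1B_2=B_2Z_j\ \text{ on }M[j+1].
\]
So on each homogeneous component the commutator
$[Z_r,B_i]=q^r[P,B_i]+q^{-r}[Q,B_i]$ vanishes for two values of $r$. Hence $P$,
$Q$ and all $Z_r$ commute with $\cB$. They also commute with each other,
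because on $M[j]$ each of them is a linear combination of $1$, $B_1B_2$ and
$B_2B_1$.
\end{proof}

\begin{rmk}
Up to normalisation, $P$ and $Q$ are the actions of the two central elements
recorded in \cite[\S3]{AKR}, which involve a cube root of $K$; see \cite{KL08}
for the centre in general. Working with the products $B_1B_2$ and $B_2B_1$ is
the usual technique for down-up algebras and generalised Weyl algebras
\cite{Bav93,BR98}.
\end{rmk}

\subsection{Irreducible representations of $\cB$}

A \emph{highest weight vector} of weight $\kappa$ in a $\cB$-module is a vector
$w\neq0$ with $B_1w=0$ and $Kw=\kappa w$. The following result of
\cite[\S3]{AKR} is needed only to name the summands in the branching rule.

\begin{prop}\label{prop:irr}
An irreducible $\cB$-module $W$ of finite dimension $n+1$ has a highest weight
vector. Its weight $\kappa$ is determined by $W$, and the pair $(\kappa,n)$
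determines $W$ up to equivalence.
\end{prop}

\begin{proof}
Applying $B_1$ repeatedly to an eigenvector of $K$ produces a highest weight
vector $w$, of weight $\kappa$ say. Since $W=\cB w$, the module $W$ is
$\kappa$-graded, and by Schur's lemma each $Z_r$ is a scalar $z_r$. By
\eqref{eq:Z},
\[
KB_2^kw=\kappa q^{3k}B_2^kw,\qquad B_1B_2^{k+1}w=z_{-k-1}B_2^{k}w
\qquad(k\in\N).
\]
Hence the non-zero vectors $B_2^kw$ form a basis of $W$, and they are those
with $k\leq n$. In particular, $\kappa$ can be read off from the spectrum of
$K$. From $B_1w=0$ and $B_2^{n+1}w=0$ we get $z_0=z_{-n-1}=0$. By Lemma
\ref{lem:adm}(i) this determines all $z_r$, and thus the action of $\cB$, in
terms of $(\kappa,n)$.
\end{proof}

We denote this representation, when it exists, by
$(\tau_{(\kappa,n)},W_{(\kappa,n)})$.

\section{The branching rule}\label{sec:branching}

Fix $\la=\la_1\varpi_1+\la_2\varpi_2$ with $\la_1,\la_2\in\N$. Put
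\[
I_+=\{0,1,\dots,\la_1\},\qquad I_-=\{-1,-2,\dots,-\la_2-1\},\qquad
I=I_+\cup I_-,
\]
and define the finite set
\[
\cE_\la=\bigl\{-q^{2(r+s+t-\la_1+\la_2)+3}:\
r\in I_+,\ s\in I_-,\ t\in I\setminus\{r,s\}\bigr\}.
\]

\begin{thm}\label{thm:main}
If $c_2/c_1\notin\cE_\la$, then the restriction of $\pi_\la$ to $\cB$ is a
direct sum of pairwise inequivalent irreducible representations, namely
\[
\pi_\la|_{\cB}\simeq\bigoplus_{i=0}^{\la_1}\bigoplus_{x=0}^{\la_2}
\tau_{(q^{\la_1-\la_2-3i},\,i+x)} .
\]
\end{thm}

\begin{rmk}
In the definition of $\cE_\la$ we have $r+t\leq2\la_1-1$ and $s\leq-1$, so the
exponent of $q$ is an integer not exceeding $2\la_1+2\la_2-1$. The hypothesis
$c_2/c_1\notin-q^{2\la_1+2\la_2+1-\N}$ of \cite[Theorem 4.1]{AKR} therefore
implies ours, and Theorem \ref{thm:main} contains that theorem.
\end{rmk}

In Subsection \ref{subsec:products} we show that two products of the operators
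$Z_r$ vanish on $V_\la$, for all values of the parameters. The theorem is
deduced from this in Subsection \ref{subsec:decomposition}.

\subsection{Two vanishing products}\label{subsec:products}

The next lemma is the part of the method of \cite{Kos04,Wat24,KM26} that we
use.

\begin{lem}\label{lem:cyclic}
We have $V_\la=\cB v_\la$ and $B_1^{\la_1+1}v_\la=B_2^{\la_2+1}v_\la=0$.
\end{lem}

\begin{proof}
Let $V^{(d)}$ be the span of the vectors $F_{i_1}\cdots F_{i_m}v_\la$ with
$m\leq d$. It is stable under $E_1,E_2,K_1^{-1},K_2^{-1}$, so
$F_iV^{(d)}\subset B_iV^{(d)}+V^{(d)}$. By induction,
$V^{(d)}\subset\cB v_\la$ for all $d$. Next, $F_1^kv_\la$ is an eigenvector of
$K_1$, and it is killed by $E_2$ because $E_2$ commutes with $F_1$. Hence
$B_1^kv_\la=F_1^kv_\la$ for all $k$, and likewise $B_2^kv_\la=F_2^kv_\la$. Now
use \eqref{eq:hw}.
\end{proof}

It follows that $V_\la$ is $\mu$-graded for $\mu=q^{\la_1-\la_2}$, with $v_\la$
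of degree $0$. From now on $P$, $Q$ and $Z_r$ are the operators on $V_\la$
given by Proposition \ref{prop:Z} for this $\mu$.

\begin{cor}\label{cor:products}
On $V_\la$ we have $\prod_{r\in I_+}Z_r=0$ and $\prod_{r\in I_-}Z_r=0$.
\end{cor}

\begin{proof}
Since the $Z_r$ commute with $\cB$, repeated use of \eqref{eq:Z} gives
\[
B_2^kB_1^kv_\la=Z_0Z_1\cdots Z_{k-1}v_\la,\qquad
B_1^kB_2^kv_\la=Z_{-1}Z_{-2}\cdots Z_{-k}v_\la .
\]
By Lemma \ref{lem:cyclic} both products in the statement kill $v_\la$, and
hence they kill $\cB v_\la=V_\la$.
\end{proof}

\subsection{The decomposition}\label{subsec:decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The space $V_\la$ is the direct sum of the joint generalised eigenspaces of $P$
and $Q$, and these are $\cB$-submodules. Let $W\neq0$ be one of them.

\emph{Step 1: the $Z_r$ are scalars on $W$.} Each $Z_r$ has a single eigenvalue
$z_r$ on $W$, and the sequence $(z_r)$ is admissible. By Corollary
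\ref{cor:products} there are $0\leq i\leq\la_1$ and $0\leq x\leq\la_2$ with
$z_i=z_{-x-1}=0$. Since $c_2/c_1\notin\cE_\la$, Lemma \ref{lem:adm}(ii) gives
\begin{equation}\label{eq:nonzero}
z_j\neq0\qquad\text{for all }j\in I\setminus\{i,-x-1\}.
\end{equation}
For these $j$ the operator $Z_j$ is invertible on $W$. Cancelling these factors
in Corollary \ref{cor:products} leaves $Z_i=Z_{-x-1}=0$ on $W$. By Lemma
\ref{lem:adm}(i), $P$ and $Q$ act on $W$ as scalars determined by $(i,x)$. So
$Z_r=z_r$ on $W$, and different spaces $W$ have different labels $(i,x)$.

\emph{Step 2: $W$ is irreducible.} Let $w_0$ be the component of $v_\la$ in
$W$. It has degree $0$, and it generates $W$ by Lemma \ref{lem:cyclic}. For
$j\in\N$ put $w_j=B_1^jw_0$ and $w_{-j}=B_2^jw_0$. By \eqref{eq:Z},
\begin{equation}\label{eq:string}
B_2w_{j+1}=z_jw_j,\qquad B_1w_{-j-1}=z_{-j-1}w_{-j}\qquad(j\in\N),
\end{equation}
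so the vectors $w_j\in W[j]$, $j\in\Z$, span $W$. By \eqref{eq:nonzero} and
\eqref{eq:string},
\begin{equation}\label{eq:link}
\cB w_j=\cB w_{j+1}\qquad\text{for all }j\in I\setminus\{i,-x-1\}.
\end{equation}
Starting from $\cB w_0=W$, \eqref{eq:link} shows that each of
$w_{-x},\dots,w_i$ generates $W$. Starting from $w_{\la_1+1}=w_{-\la_2-1}=0$,
which holds by Lemma \ref{lem:cyclic}, it shows that $w_{i+1}=w_{-x-1}=0$. Thus
$w_{-x},\dots,w_i$ is a basis of $W$, consisting of eigenvectors of $K$ with
distinct eigenvalues. A non-zero submodule contains one of these vectors, and
so it equals $W$. Hence $W$ is irreducible of dimension $i+x+1$, and $w_i$ is a
highest weight vector of weight $q^{\la_1-\la_2-3i}$. In other words,
$W\simeq W_{(q^{\la_1-\la_2-3i},\,i+x)}$.

\emph{Step 3: every label occurs.} Each label occurs at most once, and by
\eqref{eq:dim}
\[
\sum_{i=0}^{\la_1}\sum_{x=0}^{\la_2}(i+x+1)
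=(\la_1+1)(\la_2+1)\Bigl(\frac{\la_1}{2}+\frac{\la_2}{2}+1\Bigr)=\dim V_\la .
\]
So no label is missing. The summands are pairwise inequivalent, since the
highest weight and the dimension determine $i$ and $x$.
\end{proof}

\subsection{Highest weight vectors and exceptional parameters}

We close with two by-products of the proof.

\begin{cor}
If $c_2/c_1\notin\cE_\la$, then
\[
B_1^{\,i}\prod_{r\in I\setminus\{i,-x-1\}}Z_r\;v_\la
\]
is a highest weight vector of the summand of $V_\la$ with label $(i,x)$.
\end{cor}

\begin{proof}
By Step 1, the product of the $Z_r$ is a non-zero scalar on this summand and is
zero on all the others. So the vector is a non-zero multiple of the vector
$w_i$ of Step 2.
\end{proof}

\begin{prop}
If $c_2/c_1\in\cE_\la$, then $\pi_\la|_{\cB}$ is not completely reducible.
\end{prop}

\begin{proof}
Suppose that it is. The operators $P$ and $Q$ preserve every submodule, since
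they act on each homogeneous component as elements of $\cB$. By Schur's lemma
they are therefore simultaneously diagonalisable. In each joint eigenspace $W$
the relations \eqref{eq:string} hold, so the $w_j$ span $W$ and $\dim W[0]=1$.
The number of joint eigenspaces is thus $\dim V_\la[0]$. This dimension does
not depend on $c_1,c_2$, so it equals $|I_+\times I_-|$ by Theorem
\ref{thm:main}.

Attach to each $W$ the set of pairs $(r,s)\in I_+\times I_-$ with $Z_r=Z_s=0$
on $W$. These sets are non-empty by Corollary \ref{cor:products} and pairwise
disjoint by Lemma \ref{lem:adm}(i). By the count above, each set consists of a
single pair and every pair occurs. Now choose $r,s,t$ representing $c_2/c_1$ as
an element of $\cE_\la$, and let $W$ be the eigenspace with the pair $(r,s)$.
By Lemma \ref{lem:adm}(ii), $Z_t=0$ on $W$ as well. So $(t,s)$ or $(r,t)$ is a
second pair attached to $W$, which is a contradiction.
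\end{proof}

\begin{rmk}
For $\la=\varpi_1$ we have $I=\{-1,0,1\}$ and $\cE_\la=\{-q\}$. This is the
failure of complete reducibility at $c_2=-qc_1$ found in \cite[\S4]{AKR}.
\end{rmk}

\appendix

\section{Proof of the relations \eqref{eq:serre}}\label{app:serre}

Write $B_i=F_i+G_i$, where $G_1=-c_1E_2K_1^{-1}$ and $G_2=-c_2E_1K_2^{-1}$, and
put $L=K_1^{-1}K_2^{-1}$. From \eqref{eq:relU} we obtain $G_1F_1=q^2F_1G_1$,
\begin{gather*}
S(F_1,F_2)=0,\qquad
S(G_1,G_2)=-q^{-3}c_1^2c_2\,S(E_2,E_1)K_1^{-2}K_2^{-1}=0,\\
D_1:=qG_1F_2-F_2G_1=c_1\frac{L-K^{-1}}{q-q^{-1}},\qquad
D_2:=qG_2F_1-F_1G_2=c_2\frac{L-K}{q-q^{-1}} .
\end{gather*}
Expanding, and using $F_1G_1+G_1F_1=q[2]F_1G_1=q^{-1}[2]G_1F_1$, we find
\begin{align*}
S(B_1,F_2)&=[2]\,(F_1D_1-q^{-1}D_1F_1)+(q^{-1}G_1D_1-D_1G_1),\\
S(B_1,G_2)&=(q^{-1}D_2F_1-F_1D_2)+[2]\,(D_2G_1-q^{-1}G_1D_2).
\end{align*}
Since $LF_1=qF_1L$ and $LG_1=q^{-1}G_1L$, the terms containing $L$ cancel in
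each of the four brackets. For $X=F_1$ and $X=G_1$ we have
$XK^{\pm1}=q^{\pm3}K^{\pm1}X$, so the remaining terms are
\[
S(B_1,F_2)=[2]\,q^{-2}c_1K^{-1}(F_1+G_1),\qquad
S(B_1,G_2)=[2]\,qc_2K(F_1+G_1).
\]
Their sum is the first relation in \eqref{eq:serre}. The second follows by
interchanging the indices $1$ and $2$, which preserves \eqref{eq:relU} and
replaces $K$ by $K^{-1}$.

\begin{thebibliography}{99}

\bibitem{AKR}
N.~Aldenhoven, E.~Koelink, P.~Rom\'an, \emph{Branching rules for
finite-dimensional $\Uq$-representations with respect to a right coideal
subalgebra}, Algebr. Represent. Theory \textbf{20} (2017), 821--842,
arXiv:1601.06658.

\bibitem{Bav93}
V.V.~Bavula, \emph{Generalized Weyl algebras and their representations},
St. Petersburg Math. J. \textbf{4} (1993), 71--92.

\bibitem{BR98}
G.~Benkart, T.~Roby, \emph{Down-up algebras}, J. Algebra \textbf{209} (1998),
305--344.

\bibitem{HW26}
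M.~Hoshino, H.~Watanabe, \emph{Representation theory of quantum symmetric pairs
of type AIII}, preprint, arXiv:2612.25970.

\bibitem{KS97}
A.~Klimyk, K.~Schm\"udgen, \emph{Quantum Groups and Their Representations},
Springer, Berlin, 1997.

\bibitem{Kol14}
S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267}
(2014), 395--469.

\bibitem{KL08}
S.~Kolb, G.~Letzter, \emph{The center of quantum symmetric pair coideal
subalgebras}, Represent. Theory \textbf{12} (2008), 294--326.

\bibitem{KM26}
S.~Kolb, S.~Meereboer, \emph{Integrability, branching and specialization for
quantum symmetric pairs}, preprint, arXiv:2612.50754.

\bibitem{Kos04}
B.~Kostant, \emph{A branching law for subgroups fixed by an involution and a
noncompact analogue of the Borel--Weil theorem}, in: Noncommutative Harmonic
Analysis, Progr. Math. \textbf{220}, Birkh\"auser, Boston, 2004, 291--353.

\bibitem{Let99}
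G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras},
J. Algebra \textbf{220} (1999), 729--767.

\bibitem{Wat20}
H.~Watanabe, \emph{Crystal basis theory for a quantum symmetric pair
$(\mathbf{U},\mathbf{U}^{\jmath})$}, Int. Math. Res. Not. IMRN (2020),
arXiv:1704.01277.

\bibitem{Wat24}
H.~Watanabe, \emph{Integrable modules over quantum symmetric pair coideal
subalgebras}, arXiv:2407.07280.

\end{thebibliography}

\end{document}
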